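# A short proof that Cohen generic and random generic structures can be separated

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ackerman, Freer, Golshani, Mirabi and Patel proved that one κ-Borel code of rank 5 separates the random generic structures of all invariant measures from the Cohen generic structures of all strong Fraïssé classes that are not highly homogeneous. We prove this directly from the definitions, with one counting argument and two density arguments. The same proof covers every non-trivial strong Fraïssé class, which settles a conjecture of those authors. A small change lowers the rank to 3, which is optimal.

## 1. Introduction

Fix an infinite set $X$, an infinite ordinal $\kappa$ and a relational language $L$. There are two natural ways to force an $L$-structure on $X$. Forcing with finite members of a strong Fraïssé class gives a *Cohen generic structure* (Golshani [3], Kostana [7]). Forcing with a permutation-invariant probability measure gives a *random generic structure* [1]. The main theorem of [1] tells the two kinds apart uniformly.

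> **Separation theorem** (Ackerman, Freer, Golshani, Mirabi and Patel [1, Theorem 7.14]). There is a $\kappa$-Borel code $U$ of rank 5 that holds of every random generic structure for every invariant measure, and fails of every Cohen generic structure for every strong Fraïssé class that is not highly homogeneous.

The code in [1] is a conjunction over all quantifier-free $L$-formulas, so the theorem tacitly assumes

$$L\text{ has at most }|\kappa|\text{ symbols of positive arity.}\tag{$*$}$$

Without $(*)$ the statement is false (Proposition 5).

**The known proof.** To my knowledge the only previous proof is the one in [1]. The follow-up [4] treats a different question, namely when the forcing of a Fraïssé class is equivalent to Cohen forcing.

In [1], the code $U$ says that every quantifier-free formula has a limiting density. The random half of that proof uses a concentration inequality for sampled substructures, the ergodic decomposition theorem, and a theorem that measures of codes are absolute between models of set theory. The Cohen half uses the classification of structures with a unique invariant measure, due to Ackerman, Freer, Kwiatkowska and Patel [2], followed by sampling and density estimates. Densities cannot handle highly homogeneous classes such as the finite linear orders, and that case was left open as [1, Conjecture 8.7].

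**What is new.** We use none of these tools, and prove more.

**Theorem 1.**

1. *Assume $(*)$. There is a $\kappa$-Borel code $U$ of rank 4 that holds of every random generic structure for every invariant measure, and fails of every Cohen generic structure for every non-trivial strong Fraïssé class.*
2. *Let $L$ be arbitrary and let $K$ be a non-trivial strong Fraïssé class. There is a countable code of rank 2 that holds of every Cohen generic structure for $K$, and fails of every random generic structure for every invariant measure.*

A class that is not highly homogeneous is non-trivial, and the one-term conjunction $\bigwedge\{U\}$ has rank exactly 5. So part 1 contains the separation theorem. Part 2 proves [1, Conjecture 8.7].

Section 2 recalls the definitions, and Section 3 is the whole proof. Section 4, which the proof does not need, shows that the optimal rank is 3 and that $(*)$ is necessary.

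**Sources of the ideas.** Reading one atomic formula along disjoint tuples is how [1, Proposition 4.4] extracts a Cohen function from a Cohen generic structure. Bounding a probability by counting permuted copies of an event is the principle behind permutation tests and Martin-Löf's tests for Bernoulli sequences [8]. Passing to the event "infinitely often" is the classical way to build a comeager null set [9, Chapter 1].

## 2. Definitions

We follow [1]. The ground model $V$ is a transitive model of ZFC containing $X$, $\kappa$ and $L$. All codes, classes, measures and cardinalities are taken in $V$, and "generic" means generic over $V$.

**Codes.** We write $\kappa$-Borel codes as infinitary quantifier-free sentences with parameters in $X$.

- A finite conjunction of literals is a code of rank 0.
- If $\gamma$ is a code, then $\neg\gamma$ is a code of rank $\operatorname{rank}(\gamma)+1$.
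- If $\Gamma$ is a nonempty set of at most $|\kappa|$ codes, then $\bigwedge\Gamma$ and $\bigvee\Gamma$ are codes of rank $\sup_{\gamma\in\Gamma}(\operatorname{rank}(\gamma)+1)$.

In any model of set theory containing it, a code $\gamma$ defines the set of $L$-structures $M$ on $X$ with $M\models\gamma$.

**Cohen generic structures.** A *strong Fraïssé class* $K$ is a class of finite $L$-structures that is closed under isomorphism and substructures and has joint embedding and strong amalgamation. Repeated strong amalgamation over the empty substructure gives the property we need (see also the remark ending Section 4):

> **(D)** Finitely many members of $K$ with pairwise disjoint universes have a common extension in $K$ whose universe is the union of theirs.

The conditions for forcing with $K$ are the members of $K$ whose universe is a subset of $X$, with extensions being stronger. A *Cohen generic structure for $K$* is the union of a generic filter.

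Let $\Phi$ be the set of atomic formulas $\varphi(v_1,\dots,v_n)$, $n\ge1$, in which exactly the displayed variables occur. A variable may occur more than once. Say that $\varphi$ *varies in $K$* if it holds of an injective tuple in some member of $K$ and fails of an injective tuple in some member of $K$.

The class $K$ is *non-trivial* if some $\varphi\in\Phi$ varies in it. (Formulas without variables cannot vary, by joint embedding.) It is *highly homogeneous* if any two members of the same size are isomorphic. In a trivial class every bijection between two members is an isomorphism, so a class that is not highly homogeneous is non-trivial. By (D), Cohen generic structures for a non-trivial class have universe $X$.

**Random generic structures.** An *invariant measure* $\nu$ is a probability measure on the sets defined by codes that is invariant under the permutations of $X$. In [1] it is also required to be $\kappa$-additive, but we only need countable additivity.

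The conditions for forcing with $\nu$ are the codes of positive measure, with $q\le p$ when $\nu(q\wedge\neg p)=0$. For each atomic sentence $\theta$ with parameters in $X$, the conditions lying below $\theta$ or below $\neg\theta$ are dense. So a generic filter $G$ contains exactly one of $\theta$ and $\neg\theta$. The *random generic structure* $M_G$ is the structure on $X$ whose true literals are those in $G$.

In [1], $M_G$ is described as the unique structure satisfying every code in $G$. That structure satisfies the literals in $G$, so it is the same one.

## 3. The proof

Fix pairwise disjoint infinite sets $X_1,X_2,\ldots\subseteq X$. For each $\varphi(v_1,\dots,v_n)\in\Phi$ and each $k\ge1$, choose $2k$ pairwise disjoint injective $n$-tuples $a_1,b_1,\dots,a_k,b_k$ from $X_k$. Define the rank 0 code

$$B_{\varphi,k}\;=\;\varphi(a_1)\wedge\neg\varphi(b_1)\wedge\dots\wedge\varphi(a_k)\wedge\neg\varphi(b_k).$$

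These choices do not depend on any class or measure.

**Lemma 2.** *For each $\varphi\in\Phi$, a random generic structure satisfies $B_{\varphi,k}$ for only finitely many $k$.*

*Proof.* Let $\nu$ be an invariant measure and $G$ a generic filter for it. For $s\subseteq\{1,\dots,k\}$, consider the permutation of $X$ that swaps $a_j$ with $b_j$, coordinate by coordinate, for each $j\in s$. It carries $B_{\varphi,k}$ to an event on which $\{j:\neg\varphi(a_j)\}=s$. These $2^k$ events are pairwise disjoint, and by invariance they have equal measure. Hence

$$\nu(B_{\varphi,k})\le 2^{-k}.$$

Given a condition $p$, choose $m$ with $2^{-m}<\nu(p)$. Then $p\wedge\neg\bigvee_{k>m}B_{\varphi,k}$ has measure at least $\nu(p)-2^{-m}>0$, so it is a condition below $p$. By genericity, there are therefore $q\in G$ and $m$ such that $\nu(q\wedge B_{\varphi,k})=0$ for all $k>m$.

Suppose $M_G\models B_{\varphi,k}$. The finitely many literals of $B_{\varphi,k}$ then lie in $G$, so they and $q$ have a common lower bound in $G$. Thus $\nu(q\wedge B_{\varphi,k})>0$, and so $k\le m$. ∎

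**Lemma 3.** *If $\varphi$ varies in $K$, a Cohen generic structure for $K$ satisfies $B_{\varphi,k}$ for infinitely many $k$.*

*Proof.* Fix $m$ and a condition $p$. As $p$ is finite, its universe misses $X_k$ for some $k>m$. Consider the tuples $a_j,b_j$ of $B_{\varphi,k}$. Since $\varphi$ varies and $K$ is closed under substructures and isomorphism, we can put on each $a_j$ a member of $K$ satisfying $\varphi(a_j)$, and on each $b_j$ a member of $K$ satisfying $\neg\varphi(b_j)$. By (D), one condition extends $p$ and all these structures, and it satisfies $B_{\varphi,k}$.

So for every $m$, the conditions that satisfy some $B_{\varphi,k}$ with $k>m$ are dense. The generic filter contains such a condition, and its union satisfies the same $B_{\varphi,k}$. ∎

*Proof of Theorem 1.* For $\varphi\in\Phi$, let

$$N_\varphi=\bigwedge_{m\ge1}\ \bigvee_{k>m}B_{\varphi,k}.$$

This is a countable code of rank 2. By Lemma 2, no random generic structure satisfies any $N_\varphi$. If $K$ is non-trivial, then some $\varphi$ varies in $K$, and by Lemma 3 every Cohen generic structure for $K$ satisfies that $N_\varphi$. This proves part 2.

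Under $(*)$ we have $|\Phi|\le|\kappa|$. Hence

$$U=\neg\bigvee_{\varphi\in\Phi}N_\varphi$$

is a $\kappa$-Borel code of rank 4, and it witnesses part 1. ∎

## 4. Sharpness

For the two negative statements below we take $V$ countable, so that generic filters exist.

**Proposition 4.** *In Theorem 1(1), rank 4 can be replaced by rank 3. In general no code of rank at most 2 suffices, even for the original separation theorem.*

*Proof.* **Rank 3 suffices.** Let $C=\bigvee_{\varphi,k}B_{\varphi,k}$. Let $C_{\varphi,k}$ be the single disjunction whose terms are the codes $B_{\varphi,l}$ for $l>k$ and the $2k$ literals opposite to those of $B_{\varphi,k}$. It says that if $B_{\varphi,k}$ holds, then so does a later $B_{\varphi,l}$. All these codes have rank 1, so

$$U'=\neg\bigwedge\bigl(\{C\}\cup\{C_{\varphi,k}:\varphi\in\Phi,\ k\ge1\}\bigr)$$

has rank 3.

Put $S_\varphi(M)=\{k:M\models B_{\varphi,k}\}$. Then $U'$ fails of $M$ exactly when some $S_\varphi(M)$ is nonempty and every nonempty $S_\varphi(M)$ is infinite. By Lemma 2, this never happens for a random generic $M$.

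Now let $M$ be Cohen generic for a non-trivial $K$. By Lemma 3, some $S_\varphi(M)$ is nonempty. Whenever $S_\varphi(M)$ is nonempty, $\varphi$ varies in $K$, because the finite substructures of $M$ belong to $K$. Lemma 3 then makes $S_\varphi(M)$ infinite. So $U'$ fails of $M$.

**Rank 2 does not.** Let $X=\kappa=\omega$ and let $L$ consist of one unary symbol, so that structures are points of $2^\omega$. Take the fair-coin measure and the class of all finite $L$-structures, which is not highly homogeneous. The generic structures are then the usual random reals and Cohen reals over $V$. We use three standard facts (see [5, Chapter 26]):

- Every nonempty open set contains reals of both kinds.
- A random real lies in no null Borel set coded in $V$.
- A Cohen real lies in every dense open set coded in $V$.

A code of rank at most 1 defines either an open set or a set obtained by fixing infinitely many coordinates. A set of the second kind is closed and null. So if such a code lies in $V$ and holds of a random real, it defines an open set.

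Let $W\in V$ have rank at most 2 and hold of all random reals. We show that it holds of some Cohen real. If $W$ has rank 0, replace it by $\bigvee\{W\}$. There are three cases.

- If $W=\bigvee\Gamma$, some member of $\Gamma$ holds of a random real. It defines a nonempty open set, which contains a Cohen real.
- If $W=\bigwedge\Gamma$, every member of $\Gamma$ holds of all random reals and so defines a dense open set. Then every Cohen real satisfies $W$.
- If $W=\neg\gamma$, then $W$ defines a dense set that is closed or open. It is therefore the whole space or a nonempty open set, and it contains a Cohen real. ∎

**Proposition 5.** *If $(*)$ fails, then no $\kappa$-Borel code of any rank satisfies the conclusion of the separation theorem.*

*Proof.* By induction on rank, a code $W$ mentions at most $|\kappa|$ symbols. Choose a symbol $R$ of positive arity that $W$ does not mention. Let $K$ consist of the finite $L$-structures in which all relations other than $R$ are empty. This is a strong Fraïssé class. It has two non-isomorphic one-point members, so it is not highly homogeneous.

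Let $E$ be the structure on $X$ with all relations empty. The point mass at $E$ is invariant and $\kappa$-additive, and its random generic structure is $E$. A Cohen generic structure for $K$ agrees with $E$ on every symbol that $W$ mentions. So $W$ holds of both or of neither. ∎

**Remark.** The definitions in [1] admit the empty structure, as does Hodges [6]. If one excludes it, (D) still holds for non-trivial $K$. By joint embedding, such a class has a member with at least two points, so any two members embed in some $A\in K$ with $|A|\ge2$. If their images share a point $c$, strongly amalgamate two copies of $A$ over $A\setminus\{c\}$ and take one image from each copy. This shrinks the overlap by one point. Repeating the step makes the images disjoint, and (D) follows by restriction and induction.
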